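\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}
\newtheorem*{ThA}{Theorem A}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}

\title{Optimal independence bounds for values of Dirichlet series with periodic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f:\Z\to\C$ be a non-zero function of period $T$, and $L(f,s)=\sum_{n\ge1}f(n)n^{-s}$. Fischler has shown that for large $a$ the values $L(f,s)$, with $s\le a$ of a given parity, span a $\Q$-vector space of dimension at least $\frac{1-\eps}{1+\log 2}\log a$. We find the exact bound. The numbers $L(f,2)$, $L(f,3)$, \ldots\ satisfy at most $T-1$ independent linear relations over $\Qbar$, and any $T-1$ relations can be prescribed. In particular at most $T$ of them are algebraic. We also determine which systems of algebraic relations over $\overline{\Q(\pi)}$ can hold between values of a given parity.

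Our arithmetic input is the recent theorem on the algebraic independence of non-critical Dirichlet $L$-values, which we quote without proof. It settles the case where $f$ takes algebraic values. Here the values of $f$ are arbitrary complex numbers; we handle them by combining a grading by weights with a sharp zero estimate.
\end{abstract}

\noindent{\bf MSC 2020:} 11J72 (Primary); 11J85, 11M06, 11M35 (Secondary).

\bigskip

Let $T\ge1$, and let $f:\Z\to\C$ be a $T$-periodic function which is not identically zero. We study the relations between the numbers
\[
L(f,s)=\sum_{n=1}^\infty\frac{f(n)}{n^s},\qquad s=2,3,4,\ldots
\]
Values of Dirichlet $L$-functions are of this form. So are, up to rational factors, those of the Hurwitz function $\zeta(s,r)$ with rational $r\in(0,1]$.

The model case is $f=1$. After Ap\'ery's proof \cite{Apery} that $\zeta(3)\notin\Q$, Ball and Rivoal \cite{BR} showed that the odd zeta values up to $\zeta(a)$ span a $\Q$-vector space of dimension $\gg\log a$. The lower bound for the number of irrational values was then improved in \cite{FSZ,LY}, and reached the order $\sqrt{a\log\log a/\log a}$ in \cite{FLSZ}. For the dimension, Fischler \cite{FSiegel} obtained the order $\sqrt{a/\log a}$.

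\bigskip

For an arbitrary complex-valued $f$, Fischler \cite{F} has proved the following two results, the first of which sharpens a theorem of Nishimoto \cite{Nishimoto}. Fix $p\in\{0,1\}$ and a finite-dimensional $\Q$-vector space $E\subset\C$. Then, as $a\to\infty$,
\begin{gather}
\dim_\Q\Span_\Q\{L(f,s):\ 2\le s\le a,\ s\equiv p \bmod 2\}\ \ge\ \frac{1-o(1)}{1+\log 2}\log a, \label{eqF1}\\
\#\{s:\ 2\le s\le a,\ s\equiv p\bmod 2,\ L(f,s)\notin E\}\ \ge\ 2^{(1-o(1))\frac{\log a}{\log\log a}}. \label{eqF2}
\end{gather}
Bounds of order $\sqrt{a/\log a}$ were found later by Mistiaen \cite{Mistiaen}, for the dimension attached to a character of conductor not divisible by 4, and by Kumar and Tosi \cite{KT}, for the number of irrational values attached to a real character.

\bigskip

For characters, a far stronger result is now available. Let $\chi$ be a primitive Dirichlet character (the trivial one, of conductor 1, is allowed) and let $s\ge2$ be an integer. The pair $(\chi,s)$ is called \emph{critical} if $\chi(-1)=(-1)^s$. In that case $L(\chi,s)\in\Qbar\,\pi^s$; see \cite[Chapter VII, \S 2]{Neukirch}.

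\begin{ThA}
The numbers $L(\chi,s)$, where $(\chi,s)$ runs through all non-critical pairs with $\chi$ primitive and $s\ge2$, are algebraically independent over $\Qbar(\pi)$.
\end{ThA}

This theorem belongs to OpenAI's Lean development of December 2026 \cite{OpenAI}. We take the statement from \cite[Input 4.4]{Xiang}, where it is given over a larger field (which contains $\pi$ by \cite[Lemma 4.1]{Xiang}). We use it as a black box and have not re-examined its proof; all the other tools of this paper are classical. It has already been applied to Gamma values in \cite{Xiang}, and to the Chowla--Milnor conjecture in \cite[Appendix A]{Li}.

When $f$ takes algebraic values, Theorem A shows at once that the non-zero numbers $L(f,s)$ are linearly independent. This is false in the setting of \eqref{eqF1} and \eqref{eqF2}, because the values of $f$ may themselves involve $L$-values. For instance there is a 2-periodic function with $L(f,3)=L(f,5)=1$. Our aim is to find exactly how many relations a complex-valued function can produce.

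\bigskip

The \emph{support} of $f$ is the set of classes $c\in\Z/T\Z$ such that $f(c)\ne0$. We denote its cardinality by $\sigma(f)$, so that $1\le\sigma(f)\le T$. The first result describes all possible spaces of linear relations. No condition of parity is needed.

\begin{Th}\label{th1}
Let $S$ be a finite set of integers $\ge2$.
\begin{enumerate}
\item[$(i)$] For any non-zero $T$-periodic function $f:\Z\to\C$ we have
\[
\dim_{\Qbar}\Span_{\Qbar}\{L(f,s):\ s\in S\}\ \ge\ \#S-\sigma(f)+1 .
\]
\item[$(ii)$] Conversely, let $C\subset\Z/T\Z$ and let $R$ be a subspace of $\Qbar^S$ with $\dim R\le\#C-1$. Then there is a $T$-periodic function $f$ with support $C$ such that
\[
R=\Big\{\lambda\in\Qbar^S:\ \sum_{s\in S}\lambda_sL(f,s)=0\Big\}.
\]
\end{enumerate}
\end{Th}

Taking a coordinate subspace for $R$, we see that for all $T\geq 1$ and $a\ge2$ the minimum of the left hand side of \eqref{eqF1}, over all non-zero $T$-periodic functions, is equal to
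\[
\max\Big(0,\ \Big\lfloor\frac{a-p}{2}\Big\rfloor-T+1\Big).
\]
The estimate \eqref{eqF2} also has an optimal form.

\begin{Th}\label{th2}
Let $f:\Z\to\C$ be a non-zero $T$-periodic function, and let $E\subset\C$ be a finite-dimensional vector space over $\Q$ or over $\Qbar$. Then $L(f,s)\in E$ for at most
\[
\dim E+\sigma(f)-1
\]
integers $s\ge2$. This bound is attained for all possible values of $\dim E$ and $\sigma(f)$.
\end{Th}

For algebraic independence one has to exclude the functions whose values $L(f,s)$ are governed by powers of $\pi$. Let us say that $f$ is \emph{$p$-critical} if $f(-n)=(-1)^pf(n)$ for all $n$. Then the numbers $L(f,s)$ with $s\equiv p\bmod 2$ all lie in the field generated over $\Qbar(\pi)$ by the values of $f$.

\begin{Th}\label{th3}
Let $f:\Z\to\C$ be $T$-periodic, and let $S$ be a finite set of integers $\ge2$. Denote by $t$ the transcendence degree over $\Qbar(\pi)$ of the family $(L(f,s))_{s\in S}$.
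\begin{enumerate}
\item[$(i)$] If all elements of $S$ are congruent to $p$ modulo $2$ and $f$ is not $p$-critical, then $t\ge\#S-\sigma(f)$.
\item[$(ii)$] If $f$ is neither even nor odd, then $t\ge\#S-T$.
\end{enumerate}
\end{Th}

Both bounds are best possible. In the situation of $(i)$ we go further, and characterize the algebraic varieties defined by the relations that occur: see Theorem \ref{th4} at the end of \S\ref{subsecalg}. Let us single out two consequences of the linear results.

\begin{Cor}\label{cor1}
For any non-zero $T$-periodic function $f:\Z\to\C$, the number $L(f,s)$ is transcendental for all integers $s\ge2$ with at most $T$ exceptions. Any set of $T$ integers $\ge 2$ is the set of exceptions for some $f$.
\end{Cor}

\begin{Cor}\label{cor2}
Let $r_1,\ldots,r_m$ be positive rational numbers, pairwise distinct modulo $\Z$, and let $x_1,\ldots,x_m$ be complex numbers, not all zero. Then the numbers
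\[
x_1\zeta(s,r_1)+\cdots+x_m\zeta(s,r_m),\qquad s=2,3,4,\ldots,
\]
satisfy at most $m-1$ independent linear relations over $\Qbar$.
\end{Cor}

For $T=1$, Theorem \ref{th1} asserts that all the numbers $\zeta(s)$ are linearly independent, so a deep input is unavoidable in general. However, if $f$ is $p$-critical and only integers $s\equiv p\bmod 2$ are considered, our bounds in Theorems \ref{th1} and \ref{th2} need no more than the transcendence of $\pi$ (see Remark \ref{remcrit}). All our results are qualitative: they provide no measure of independence.

\bigskip

The idea behind Theorem \ref{th1} is to eliminate the values of $f$. Too many relations would force a determinant of Hurwitz zeta values to vanish. Theorem A allows us to isolate its part of highest weight, as is customary in the conjectural theory of zeta values. This part is non-zero for an analytic reason, namely the rule of signs of Descartes and Laguerre \cite[Part V]{PS}. In Theorem \ref{th3}, a direct count of transcendence degrees suffers two losses: one comes from the values of $f$, and the other from integers $s$ at which the non-critical values cancel. A zero estimate for even and odd functions shows that the sum of these losses is no larger than the trivial bound for the first one.

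We collect the grading and the zero estimate in Proposition \ref{propmain}, which is proved in \S\ref{secweights}. A linear independence criterion is given in \S\ref{seccrit}, and the results above are deduced in \S\ref{secded}.

\section{Weights and zeros}\label{secweights}

Proposition \ref{propmain}, stated in \S\ref{subsecstat}, has an arithmetic part and an analytic part. The former is derived from Theorem A in \S\ref{subsecchar}. The latter is proved in \S\ref{subseczero} and does not depend on Theorem A.

\subsection{Statement of the result}\label{subsecstat}

For $C\subset\Z/T\Z$, let $V_C$ be the $\C$-vector space of $T$-periodic functions with support contained in $C$. If $C=-C$, let $V_C^+$ and $V_C^-$ be the subspaces of even and odd functions. We call \emph{admissible} a space of one of the forms $V_C$, $V_C^+$, $V_C^-$. An admissible space has a basis consisting of $\Q$-valued functions.

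By a \emph{graded subalgebra} of $\C$ we mean a direct sum $A=\bigoplus_{w\ge0}A_w$ of $\Qbar$-subspaces of $\C$ such that $A_0=\Qbar$ and $A_wA_{w'}\subset A_{w+w'}$.

\begin{Prop}\label{propmain}
\begin{enumerate}
\item[$(i)$] There is a graded subalgebra $A$ of $\C$ such that $L(f,s)\in A_s$ for any periodic function $f:\Z\to\Qbar$ and any integer $s\ge2$.
\item[$(ii)$] Let $V$ be an admissible space of dimension $m\ge1$, and let $s_1,\ldots,s_m>1$ be distinct real numbers. Then the map
\[
V\to\C^m,\qquad f\mapsto(L(f,s_1),\ldots,L(f,s_m)),
\]
is an isomorphism.
\end{enumerate}
\end{Prop}

\subsection{Reduction to primitive characters}\label{subsecchar}

Given a Dirichlet character $\chi$ and $d\ge1$, put $\chi_d(n)=\chi(n/d)$ if $d$ divides $n$, and $\chi_d(n)=0$ otherwise. The next lemma is known (see for instance \cite{SW}); we include the short proof.

\begin{Lem}\label{lembasis}
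The functions $\chi_d$, where $\chi$ is primitive of conductor $q$ and $qd$ divides $T$, form a basis of the space of $T$-periodic functions.
\end{Lem}

\begin{proof}
For a given $d$ there are $\varphi(T/d)$ such characters. Hence the family has $T$ elements, and it is enough to show that it spans. For $e\mid T$, the $T$-periodic functions supported on $\{n:\gcd(n,T)=e\}$ are spanned by the $\psi_e$, where $\psi$ runs through the characters modulo $T/e$. Suppose that $\psi$ is induced by the primitive character $\chi$ of conductor $q$. Let $k_0$ be the product of the primes that divide $T/e$ but not $q$. Then $qk_0e$ divides $T$, and M\"obius inversion gives $\psi_e=\sum_{k\mid k_0}\mu(k)\chi(k)\chi_{ke}$.
\end{proof}

Write $f=\sum_{\chi,d}c_{\chi,d}(f)\chi_d$ in this basis. The $c_{\chi,d}$ are linear forms in $f(1),\ldots,f(T)$ with algebraic coefficients. Since $L(\chi_d,s)=d^{-s}L(\chi,s)$, we obtain
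\begin{equation}\label{eqdec}
L(f,s)=\sum_\chi P_\chi(f,s)L(\chi,s),\qquad\mbox{where}\quad P_\chi(f,s)=\sum_dc_{\chi,d}(f)\,d^{-s}.
\end{equation}
Here $\chi$ runs through the primitive characters whose conductor divides $T$. The function $\chi_d$ has the same parity as $\chi$. Therefore replacing $f$ with its even (resp.\ odd) part amounts to keeping only the even (resp.\ odd) characters in \eqref{eqdec}.

Let $A$ be the $\Qbar$-algebra generated by $\pi$ and by all non-critical values $L(\chi,s)$. By Theorem A and the transcendence of $\pi$, it is a polynomial algebra on these generators. We grade it by giving weight 1 to $\pi$ and weight $s$ to the generator $L(\chi,s)$. A critical value $L(\chi,s)$ lies in $\Qbar\,\pi^s\subset A_s$. Hence Eq.~\eqref{eqdec} proves part $(i)$ of Proposition \ref{propmain}.

\subsection{A zero estimate}\label{subseczero}

We shall use the following classical consequence of Rolle's theorem: a non-zero sum $\sum_{j=1}^kb_je^{\beta_jy}$, with real $b_j$ and $\beta_j$, has at most $k-1$ real zeros counted with multiplicity. In particular,
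\begin{equation}\label{eqsym}
\begin{array}{c}
\mbox{if such a sum is even or odd and has at most $2k$ terms,}\\
\mbox{then it has at most $k-1$ positive zeros.}
\end{array}
\end{equation}
To a $T$-periodic function $f$ we attach the exponential sum
\[
G_f(y)=\sum_{c=1}^Tf(c)\,e^{(T/2-c)y}.
\]
For $y>0$ we have $\sum_{n\ge1}f(n)e^{-ny}=G_f(y)/(2\sinh(Ty/2))$, so that
\begin{equation}\label{eqmellin}
\Gamma(s)L(f,s)=\int_0^\infty\frac{y^{s-1}G_f(y)}{2\sinh(Ty/2)}\,\dd y\qquad\mbox{for } s>1.
\end{equation}

\begin{Lem}\label{lemzero}
Let $V$ be an admissible space of dimension $m$, and let $f\in V$ be real-valued and non-zero. Then $G_f$ has at most $m-1$ distinct positive zeros.
\end{Lem}

\begin{proof}
If $V=V_C$ then $G_f$ has at most $m$ terms. If $V=V_C^-$, or if $V=V_C^+$ with $0\notin C$, then $f(T)=0$. In these cases $G_f$ is odd or even with at most $2m$ terms, and \eqref{eqsym} applies.

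There remains the case $V=V_C^+$ with $0\in C$, where the term $c=T$ breaks the symmetry. We have
\[
G_f(y)=G_0(y)+f(T)e^{-Ty/2},
\]
where $G_0$ is even, has at most $2(m-1)$ terms, and has all its exponents in $(-T/2,T/2)$. If $G_0=0$ then $G_f$ has no zero. Otherwise
\[
G_1=G_f''-(T/2)^2G_f=G_0''-(T/2)^2G_0
\]
is a non-zero even sum with at most $2(m-1)$ terms. By \eqref{eqsym} it has at most $m-2$ positive zeros.

Suppose that $G_f$ has $j\ge1$ distinct positive zeros, and put $\phi(y)=\cosh(Ty/2)$. The quotient $G_f/\phi$ vanishes at these points and tends to 0 at $+\infty$. Hence
\[
H=\phi^2\,(G_f/\phi)'=G_f'\phi-G_f\phi'
\]
has at least $j$ distinct positive zeros, and $H'=\phi\,G_1$ has at least $j-1$. This gives $j-1\le m-2$, as required.
\end{proof}

We can now prove part $(ii)$ of Proposition \ref{propmain}. It suffices to check injectivity. Assume that $f\in V$ is non-zero and that $L(f,s_j)=0$ for $1\le j\le m$. The real and imaginary parts of $f$ lie in $V$ and satisfy the same equations, so we may take $f$ real-valued.

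Let $y_1,\ldots,y_k$ be the points of $(0,\infty)$ where $G_f$ changes sign. Lemma \ref{lemzero} gives $k\le m-1$. Choose a non-zero real combination
\[
\Phi(y)=\sum_{j=1}^{k+1}b_j\,y^{s_j-1}
\]
that vanishes at $y_1,\ldots,y_k$. It is an exponential sum in $\log y$ with at most $k+1$ terms. Therefore these zeros are simple, and $\Phi$ has no other positive zero. Thus $\Phi\,G_f$ does not change sign on $(0,\infty)$, and it is not identically zero. But \eqref{eqmellin} yields
\[
\int_0^\infty\frac{\Phi(y)G_f(y)}{2\sinh(Ty/2)}\,\dd y=\sum_{j=1}^{k+1}b_j\Gamma(s_j)L(f,s_j)=0 .
\]
This contradiction completes the proof of Proposition \ref{propmain}.

\section{A linear independence criterion}\label{seccrit}

In the following criterion nothing is assumed about the vector $x$, except that it is non-zero. We write $\theta\cdot x=\sum_i\theta_ix_i$ for $\theta,x\in\C^m$.

\begin{Prop}\label{propcrit}
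Let $A$ be a graded subalgebra of $\C$, and let $S$ be a finite set of positive integers. For each $s\in S$ let $\theta_s$ be a vector with $m$ coordinates, all in $A_s$. Assume that any $m$ of these vectors, with distinct indices, are linearly independent over $\C$. Then for any non-zero $x\in\C^m$ the space
\[
R=\Big\{\lambda\in\Qbar^S:\ \sum_{s\in S}\lambda_s\,\theta_s\cdot x\in\Span_{\Qbar}(x_1,\ldots,x_m)\Big\}
\]
has dimension at most $m-1$.
\end{Prop}

\begin{proof}
Suppose that $\dim R\ge m$. Gaussian elimination provides $\lambda^{(1)},\ldots,\lambda^{(m)}\in R$ and elements $s_1<\cdots<s_m$ of $S$ such that $\lambda^{(i)}_{s_i}=1$ and $\lambda^{(i)}_s=0$ for $s>s_i$. By definition of $R$ there are vectors $\nu_i\in\Qbar^m$ such that
\[
\eta_i=\theta_{s_i}+\sum_{s<s_i}\lambda_s^{(i)}\theta_s-\nu_i
\]
satisfies $\eta_i\cdot x=0$. Since $x\ne0$, we have $\det(\eta_1,\ldots,\eta_m)=0$.

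This determinant belongs to $A$. The coordinates of $\eta_i-\theta_{s_i}$ lie in $A_0\oplus\cdots\oplus A_{s_i-1}$. By multilinearity, the component of weight $s_1+\cdots+s_m$ of the determinant is $\det(\theta_{s_1},\ldots,\theta_{s_m})$, which is non-zero. This is impossible, because the sum of the $A_w$ is direct.
\end{proof}

\section{Deduction of Theorems \ref{th1}, \ref{th2} and \ref{th3} from Proposition \ref{propmain}}\label{secded}

Linear relations are treated in \S\ref{subseclin}, and algebraic ones in \S\ref{subsecalg}. In \S\ref{subsecelim} we compare our bounds with the case of $\Q$-valued functions.

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}\label{subseclin}

Let $V$ be an admissible space, with a basis $f_1,\ldots,f_m$ of $\Q$-valued functions. By Proposition \ref{propmain}, the vectors
\[
\theta_s=(L(f_1,s),\ldots,L(f_m,s)),\qquad s\in S,
\]
satisfy the assumptions of Proposition \ref{propcrit}. If $f=\sum_ix_if_i$ then $L(f,s)=\theta_s\cdot x$, and the values of $f$ lie in $\Span_\Q(x_1,\ldots,x_m)$. Hence for any non-zero $f\in V$ we have
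\begin{equation}\label{eqrel}
\dim_{\Qbar}\Big\{\lambda\in\Qbar^S:\ \sum_{s\in S}\lambda_sL(f,s)\in\Span_{\Qbar}f(\Z)\Big\}\le\dim V-1 .
\end{equation}
Taking $V=V_C$, where $C$ is the support of $f$, proves part $(i)$ of Theorem \ref{th1}.

\bigskip

For part $(ii)$, attach to $\lambda\in\Qbar^S$ the linear form $f\mapsto\sum_s\lambda_sL(f,s)$ on $V_C$. We claim that any $j\le\#C$ vectors which are linearly independent over $\Qbar$ give forms which are linearly independent over $\C$. Indeed, after enlarging $S$ and completing the family we may assume that $j=\#C$. Then \eqref{eqrel} shows that these forms have no common zero other than $0$.

Let $k=\dim R$, and let $U\subset V_C$ be the space of functions that satisfy all relations in $R$. The claim gives $\dim U=\#C-k\ge1$. It also shows that each $\lambda\notin R$ defines a hyperplane of $U$. Applied to $C\setminus\{c\}$, it shows that the condition $f(c)=0$ defines a hyperplane of $U$ for each $c\in C$. These countably many hyperplanes do not cover the complex vector space $U$. Any $f\in U$ outside them has support $C$ and space of relations $R$. This proves Theorem \ref{th1}.

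\bigskip

If $L(f,s)\in E$ for all $s$ in a finite set $S$, then Theorem \ref{th1} gives $\dim E\ge\#S-\sigma(f)+1$. This is the bound of Theorem \ref{th2}. To see that it is attained, let $e\ge0$, let $C$ be non-empty, and take $\#S=e+\#C-1$. Theorem \ref{th1} provides $f$ with support $C$ such that $\#C-1$ of the numbers $L(f,s)$, $s\in S$, vanish while the other $e$ are linearly independent over $\Qbar$. We let $E$ be their span.

The first assertion of Corollary \ref{cor1} is the case $E=\Qbar$. The second follows since, by Proposition \ref{propmain}, any $T$ values $L(f,s)$ can be made equal to 1.

For Corollary \ref{cor2}, let $T$ be a common denominator of the $r_i$. Let $f$ be equal to $x_i$ on the class of $Tr_i$ modulo $T$, and to 0 elsewhere. Then $\sigma(f)\le m$, and $\sum_ix_i\zeta(s,r_i)-T^sL(f,s)$ is a rational linear combination of the values of $f$. The corollary therefore follows from \eqref{eqrel}.

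\begin{Rem}\label{remcrit}
If $f$ is even or odd, we may take $V=V_C^+$ or $V=V_C^-$ in \eqref{eqrel}. In the bounds of Theorems \ref{th1} and \ref{th2}, this replaces $\sigma(f)$ with the number of sets $\{c,-c\}$ contained in the support. If moreover $f$ is $p$-critical and all elements of $S$ are congruent to $p$ modulo $2$, then the coordinates of $\theta_s$ lie in $\Qbar\,\pi^s$. Proposition \ref{propcrit} then applies with $A=\Qbar[\pi]$, and Theorem A is not used.
\end{Rem}

\subsection{Proof of Theorem \ref{th3}}\label{subsecalg}

Let $\F$ be the algebraic closure of $\Q(\pi)$ in $\C$. For a $T$-periodic function $f$ we denote by $t(f)$ the transcendence degree over $\Q$ of the field generated by its values. We say that an integer $s\ge2$ is \emph{degenerate} for $f$ if $P_\chi(f,s)=0$ whenever $(\chi,s)$ is non-critical. The next lemma shows that degenerate integers can occur only at the expense of $t(f)$.

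\begin{Lem}\label{lemtrade}
Let $V$ be an admissible space, and assume that $f\in V$ is not $p$-critical. Let $S_0$ be a finite set of integers congruent to $p$ modulo $2$, all degenerate for $f$. Then
\[
t(f)+\#S_0\le\dim V.
\]
\end{Lem}

\begin{proof}
For $g\in V$ put $g^*(n)=\frac12(g(n)-(-1)^pg(-n))$. The image $W$ of the map $g\mapsto g^*$ contains $f^*\ne0$, and it is admissible. Indeed, if $V=V_C$ then $W$ is $V^+_{C\cup(-C)}$ or $V^-_{C\cup(-C)}$, and in the other cases $W=V$.

Let $V_0$ be the space of all $g\in V$ for which every $s\in S_0$ is degenerate. It contains $f$ and is defined by linear equations with algebraic coefficients, so that $t(f)\le\dim V_0$. By \eqref{eqdec} we have $L(g^*,s)=0$ for $g\in V_0$ and $s\in S_0$.

Since $f^*\neq0$, part $(ii)$ of Proposition \ref{propmain} gives $\#S_0<\dim W$. The same statement then shows that the forms $L(\cdot,s)$, $s\in S_0$, are linearly independent on $W$. As $V\to W$ is surjective, the forms $g\mapsto L(g^*,s)$ are linearly independent on $V$. They vanish on $V_0$, whence $\dim V_0\le\dim V-\#S_0$.
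\end{proof}

Now let $f$, $S$ and $t$ be as in Theorem \ref{th3}, and let $S_0$ be the set of $s\in S$ which are degenerate for $f$. For each $s\in S\setminus S_0$ choose a non-critical pair $(\chi^{(s)},s)$ with $P_{\chi^{(s)}}(f,s)\ne0$. Let $\F'$ be the field generated over $\F$ by all the non-critical values that have not been chosen. By Theorem A, the numbers $L(\chi^{(s)},s)$ are algebraically independent over $\F'$. By \eqref{eqdec}, they belong to the field generated over $\F'$ by the values of $f$ and the numbers $L(f,s)$, $s\in S$. Therefore
\begin{equation}\label{eqcount}
\#S-\#S_0\le t(f)+t .
\end{equation}
Part $(i)$ follows from \eqref{eqcount} and Lemma \ref{lemtrade} with $V=V_C$, where $C$ is the support of $f$.

For part $(ii)$, write $f=f^++f^-$ with $f^+$ even and $f^-$ odd; both are non-zero. The odd elements of $S_0$ are degenerate for $f^+$, and the even ones are degenerate for $f^-$. We apply Lemma \ref{lemtrade} to $f^+$ with $p=1$ and to $f^-$ with $p=0$, and obtain
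\[
t(f)+\#S_0\le t(f^+)+t(f^-)+\#S_0\le\dim V^+_{\Z/T\Z}+\dim V^-_{\Z/T\Z}=T .
\]
Together with \eqref{eqcount}, this proves Theorem \ref{th3}.

\bigskip

Let us check that these bounds are sharp. Suppose that $\#S\ge\#C$ and that $V_C$ contains a function which is not $p$-critical. By Proposition \ref{propmain}, evaluation at $\#C$ elements of $S$ identifies $V_C$ with $\C^{\#C}$. The $p$-critical functions and the functions with smaller support lie in finitely many proper subspaces, which do not cover $\Q^{\#C}$. A rational point outside them gives equality in $(i)$. The same argument gives equality in $(ii)$ when $\#S\ge T\ge3$.

\bigskip

We conclude by describing all systems of algebraic relations that occur in a given parity. Fix $p\in\{0,1\}$, a non-empty set $C\subset\Z/T\Z$, and a finite set $S$ of integers $\ge2$ congruent to $p$ modulo 2, with $\#S\ge\#C$. The map
\[
\Lambda:V_C\to\C^S,\qquad\Lambda(f)=(L(f,s))_{s\in S},
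\]
is injective by Proposition \ref{propmain}. Let $K\subset V_C$ be the subspace of $p$-critical functions, and put $m=\#C-\dim K$. The space $K$ has a basis of $\Q$-valued functions, so \eqref{eqdec} shows that $\Lambda(K)$ is defined over $\F$.

By an \emph{$\F$-variety} we mean a non-empty Zariski closed subset of $\C^S$ defined over $\F$. It is an \emph{$\F$-cone} if it is stable under multiplication by scalars. The \emph{locus} of a point $y\in\C^S$ is the smallest $\F$-variety that contains $y$. It is cut out by the polynomial relations over $\F$ between the coordinates of $y$. It is irreducible of dimension $\trdeg_\F\F(y)$, and $y$ is called a generic point of it.

For an irreducible $\F$-variety $Y$, let $\widehat Y$ be the Zariski closure of the image of
\begin{equation}\label{eqjoin}
\C\times Y\times\Lambda(K)\to\C^S,\qquad(\xi,y,z)\mapsto\xi y+z .
\end{equation}
This is an irreducible $\F$-cone.

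\begin{Th}\label{th4}
An irreducible $\F$-variety $Y\subset\C^S$ is the locus of $\Lambda(f)$ for some $f\in V_C$ if, and only if,
\[
Y\subset\Lambda(K)\qquad\mbox{or}\qquad\codim\widehat Y\le m-1 .
\]
\end{Th}

\begin{proof}
Every irreducible $\F$-variety has a generic point in $\C^S$, because $\F$ is countable. Hence the loci of the points of $\Lambda(K)$ are exactly the irreducible $\F$-varieties contained in $\Lambda(K)$.

Choose $C'\subset C$ with $m$ elements such that $V_C=K\oplus V_{C'}$, and put $U=\Lambda(V_{C'})$. Then $\dim U=m$. We first prove that
\begin{equation}\label{eqcone}
\mbox{an $\F$-cone containing a non-zero point of $U$ has codimension at most $m-1$.}
\end{equation}
Indeed, we may scale such a point $u$ so that one of its coordinates is 1. We have $u=\Lambda(g)$, where $g$ is not $p$-critical and $\sigma(g)\le m$. Theorem \ref{th3} gives $\trdeg_\F\F(u)\ge\#S-m$. If $\xi$ is transcendental over $\F(u)$, then $\xi u$ lies on the cone and $\F(\xi u)=\F(\xi,u)$. Thus the cone has dimension at least $\#S-m+1$.

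Suppose that $Y$ is the locus of $\Lambda(f)$ with $f\notin K$. Write $f=g+h$ with $g\in V_{C'}$ and $h\in K$. Then $\Lambda(g)$ is a non-zero point of $U\cap\widehat Y$, and \eqref{eqcone} gives $\codim\widehat Y\le m-1$.

Conversely, suppose that $e=\codim\widehat Y\le m-1$. Let $X$ be an irreducible component of $\widehat Y\cap U$. It is a cone of dimension at least $m-e\ge1$. We claim that $X$ is not contained in any $\F$-cone $Z\subsetneq\widehat Y$. Otherwise we would have $\codim Z\ge e+1$ and $\dim Z\ge m-e$. We could then cut $Z$ successively with $m-e-1$ linear hyperplanes defined over $\F$, lowering its dimension each time. The resulting $\F$-cone would have codimension at least $m$, and would meet $X\subset U$ in dimension at least 1. This contradicts \eqref{eqcone}, and the claim follows.

There are only countably many $\F$-cones, and an irreducible complex variety is not a countable union of proper subvarieties. Hence some $u\in X$ lies in no $\F$-cone $Z\subsetneq\widehat Y$. Let $u'$ be the product of $u$ by a scalar transcendental over $\F(u)$. If a polynomial over $\F$ vanishes at $u'$, then its homogeneous components vanish at $u$, and therefore on $\widehat Y$. So $u'\in U$ is a generic point of $\widehat Y$.

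Finally, let $(\xi_0,y_0,z_0)$ be a generic point of $\C\times Y\times\Lambda(K)$ over $\F$. Its image $u_0$ under \eqref{eqjoin} is another generic point of $\widehat Y$. The $\F$-isomorphism $\F(u_0)\to\F(u')$ that sends $u_0$ to $u'$ extends to an embedding of $\F(\xi_0,y_0,z_0)$ into $\C$. We obtain $u'=\xi y+z$, where $\xi\ne0$, $z\in\Lambda(K)$, and $y$ is a generic point of $Y$. Then $y=(u'-z)/\xi$ belongs to $\Lambda(V_C)$, as required.
\end{proof}

\subsection{Connection to the elimination method}\label{subsecelim}

The proof of \eqref{eqF2} rests on an elimination procedure that goes back to \cite{Zudilin,Sprang,FSZ}. In the case of $\zeta$ it uses the functions
\[
f(n)=\sum_{d\mid\gcd(n,T)}w_d,\qquad\mbox{for which}\quad L(f,s)=\zeta(s)\sum_{d\mid T}w_d\,d^{-s}.
\]
Let $\tau(T)$ be the number of divisors of $T$. For suitable integers $w_d$, not all zero, this series vanishes at $\tau(T)-1$ prescribed integers. Theorem A implies that no $\Q$-valued function does better, whereas complex-valued functions reach $T-1$ by Theorem \ref{th1}. This consequence of Theorem A is close to the Chowla--Milnor conjecture, and the Galois argument below is classical in that context (see \cite{GMR,Li}).

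\begin{Prop}\label{proprat}
Let $f:\Z\to\Q$ be non-zero and $T$-periodic. Then $L(f,s)=0$ for at most $\tau(T)-1$ integers $s\ge2$. The remaining values, together with $1$, are linearly independent over $\Qbar$.
\end{Prop}

\begin{proof}
The second assertion follows from part $(i)$ of Proposition \ref{propmain}. For the first, assume that $L(f,s)=0$. By Theorem A and \eqref{eqdec}, the integer $s$ is degenerate for $f$.

For $h$ coprime to $T$ put $f_h(n)=f(hn)$, so that $P_\chi(f_h,s)=\chi(h)P_\chi(f,s)$. Let $\omega=e^{2i\pi/T}$. The Fourier expansion of the Bernoulli polynomial $B_s$ gives
\begin{align*}
2\sum_{\chi(-1)=(-1)^s}\chi(h)P_\chi(f,s)L(\chi,s)&=\sum_{n\ne0}\frac{f_h(n)}{n^s}\\
&=-\frac{(2i\pi)^s}{s!\,T}\sum_{\ell=0}^{T-1}\sum_{n=1}^TB_s(\ell/T)\,f(hn)\,\omega^{-\ell n}.
\end{align*}
For $h=1$ the left hand side is $2L(f,s)=0$. The double sums on the right, for the various $h$, are Galois conjugate over $\Q$, so they all vanish. The characters of $(\Z/T\Z)^\times$ are linearly independent and $L(\chi,s)\ne0$. Hence $P_\chi(f,s)=0$ for the critical pairs too.

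Since $f\ne0$, one of the Dirichlet polynomials $P_\chi(f,\cdot)$ is non-zero. It has at most $\tau(T)$ terms. The rule recalled in \S\ref{subseczero}, applied to its real or imaginary part, shows that it has at most $\tau(T)-1$ real zeros.
\end{proof}

\end{document}
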